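# Universal Prediction-Correction and the Exact Tracking Limit of Networked Time-Varying Convex Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network must follow the minimizer of a smooth, strongly convex, time-varying cost, using $K$ gradient evaluations, and hence $K$ communication rounds, per sample. We determine the smallest root-mean-square tracking error that a deterministic gradient-based method can guarantee, including its constant. It is an explicit functional of $K$, the condition number, and the power spectrum of the optimal trajectory, and it extends the Kolmogorov–Szegő prediction formula. It is exact for every spectrum, except those so flat that no method can predict more than half of their absolutely continuous power. One decentralized algorithm, Universal Prediction-Correction (UPC), attains this limit for all these spectra simultaneously. UPC uses no model of the time variation, no Hessians, and no communication in its prediction step. With one round per sample and any condition number, its error is $O(h^r)$ in the sampling period $h$ for every order $r$ of smoothness that the trajectory has. On every almost periodic trajectory its asymptotic error is zero, at every fixed $h$.

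## I. Introduction

In many estimation, control, and resource allocation tasks, the agents of a network minimize a shared cost whose data change while the computation runs. The cost is sampled every $h$ seconds. Only a few messages can be exchanged between samples, so each agent can only track its part of the solution.

Prediction-correction methods [2] forecast the next minimizer and then improve the forecast by descent steps. Simonetto, Koppel, Mokhtari, Leus, and Ribeiro [1] decentralized them by truncating a series for the inverse Hessian. Their error bounds approach $O(h^2)$ or $O(h^4)$ as the number of communication rounds grows, and keep an $O(h)$ term for any fixed number of rounds. Their work exposes a trade-off among accuracy, sampling, and communication. It leaves open what the best trade-off is, and how much must be known about the time variation to reach it.

Later methods gain accuracy by fixing a model of the motion; see [3] for a survey. Polynomial extrapolation of order $r$ gives error $O(h^r)$ [4], [5]. The analysis in [5] requires the correction to contract by a factor below $1/(2^r-1)$, so higher orders need more rounds. Internal-model methods track exactly when a generator of the variation is known [6]–[8], and filters have been designed for quadratic costs with a known stochastic model [9]. Identification of the model has been studied for parametric costs [10].

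Known lower bounds are also tied to particular models. Madden, Becker, and Dall'Anese [11] treat minimizers of bounded speed, up to a constant factor. The bounds of [12], [13] concern the convergence rate of linear time-invariant methods on quadratics.

This paper answers both questions for gradient-based methods, without choosing a model. Each node adapts its predictor until its corrections are uncorrelated with its past. We show that this local property forces the network-wide error down to the smallest value that any gradient-based method can guarantee.

The contributions are as follows.

*i)* We give a decentralized algorithm, UPC, whose asymptotic error on every bounded trajectory is at most an explicit functional $\mathcal E_q(\Phi)$ of the trajectory's spectral density (Theorem 1). We also give a finite-horizon bound (Theorem 2).

*ii)* We prove that $\mathcal E_q(\Phi)$ cannot be improved, for any $K$ and any condition number, even by a centralized nonlinear method that is told the spectrum (Theorem 3). The only exceptions are the nearly flat spectra mentioned in the abstract.

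*iii)* We deduce that UPC achieves all orders $O(h^r)$ at once with one round per sample. We also deduce that exact tracking can be guaranteed if and only if the spectrum is singular.

Several ingredients come from earlier work. Decorrelating a residual from the past is the principle of adaptive filters and self-tuning regulators [14], [15]. The potential argument in Proposition 1 is that of dual averaging and defensive forecasting [16], [17]. Online learning of the coefficients of a gradient method appears, for static problems, in [18]. The corrector is due to Taylor and Drori [19]. The lower bound uses the static hard function of Drori and Taylor [20] and a resisting oracle [21], and lets the hard instance move as in [11]. The new elements are the tracking limit, the proof that decorrelation attains it in closed loop, and the matching adversary for every spectrum.

Section II states the problem and Section III develops the algorithm. Section IV contains the main results, which Section V evaluates on standard trajectory classes. Section VI concludes. The main proofs are in the appendices.

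**Notation.** We write $\int f$ for $\frac1{2\pi}\int_{-\pi}^{\pi}f(\omega)\,d\omega$. A power series $Z(w)=\sum_{j\ge0}Z_jw^j$ is identified with its values at $w=e^{\mathrm i\omega}$. It belongs to $H^2$ if $\|Z\|_2^2=\sum_j|Z_j|^2<\infty$. A polynomial $W$ acts on sequences by $(Wy)_k=\sum_jW_jy_{k-j}$.

## II. Problem Formulation

Consider an undirected graph with $n$ nodes. Node $i$ controls a variable $y^i$ in $\mathbb R^p$; we allow $p=\infty$, meaning $\ell^2$. Let $y$ be the stacked variable. The network tracks
$$
y^*(t)=\arg\min_y F(y;t),\qquad F(y;t)=\sum_i f^i(y^i;t)+\sum_{\text{edges }(i,j)}g^{i,j}(y^i,y^j;t). \tag{1}
$$
The cost is $m$-strongly convex and $L$-smooth in $y$, and $\kappa=L/m$. Node $i$ can evaluate its block of $\nabla F$ once it has its neighbors' variables. One gradient therefore costs one communication round.

Let $t_k=kh$ and $y_k^*=y^*(t_k)$. At sample $k\ge1$, a ***$K$-gradient method*** announces a prediction $x_k$. It then evaluates $F(\cdot\,;t_k)$ and its gradient at $K$ successive points, and outputs $y_k$. Each of these points may be any deterministic function of all earlier observations. We measure the tracking error by
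$$
E_T=\Big(\frac1T\sum_{k=1}^T\|y_k-y_k^*\|^2\Big)^{1/2}. \tag{2}
$$

We describe the trajectory by its spectrum in the sense of Wiener [22]. This is the finite symmetric measure $\mu$ on the circle for which
$$
\lim_{T\to\infty}\frac1T\sum_{k=1}^T\langle y^*_{k+j},y^*_k\rangle=\int_{-\pi}^{\pi}e^{\mathrm ij\omega}\,d\mu(\omega),\qquad j\ge0. \tag{3}
$$
We write $d\mu=\Phi\,d\omega/2\pi+d\mu_{\rm sing}$ and call $\Phi$ the *spectral density*.

No randomness is assumed. If the trajectory is bounded, every sequence of horizons has a subsequence along which the limits (3) exist. Our upper bounds hold along each such subsequence, so they cover all bounded trajectories.

**Example 1 (Estimation of a smooth field).** Suppose the $r$-th derivative of $y^*(t)$ is bounded by $\sigma_r$. Its $r$-th differences are then bounded by $\sigma_rh^r$, so
$$
\int|1-e^{\mathrm i\omega}|^{2r}\,\Phi\le\sigma_r^2h^{2r}. \tag{4}
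$$

**Example 2 (Resource allocation with cyclic demand).** Suppose $y^*(t)$ is almost periodic, that is, a uniform limit of trigonometric polynomials. Then $\mu$ is a total-variation limit of atomic measures, so $\Phi=0$ for every $h$. This includes the nonquadratic benchmark of [1, Sec. V], whose data are periodic.

## III. Algorithm Development

Node $i$ knows a closed convex set $\mathcal Y^i$ that contains its part of the trajectory and lies in the ball of radius $D$ about the origin. Let $\Pi^i$ be the projection onto $\mathcal Y^i$. We call
$$
c_k=y_k-x_k
$$
the *correction* at sample $k$. Signals with index $k\le0$ are zero.

### A. Decentralized prediction step

If a correction is correlated with earlier data, part of it could have been predicted. Each node therefore accumulates these correlations and uses them as prediction coefficients.

Fix nondecreasing memory lengths $P_k\ge1$ and set $\eta_k=1/(D^2\sqrt{kP_k})$. Node $i$ stores scalars $a^i_j,b^i_j$, initially zero, and predicts
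$$
x_k^i=\Pi^i\Big[\eta_k\sum_{j=1}^{P_k}\big(a^i_jx^i_{k-j}+b^i_jc^i_{k-j}\big)\Big]. \tag{5}
$$
After the correction step it updates, for $1\le j\le P_k$,
$$
a^i_j\leftarrow a^i_j+\langle c_k^i,x^i_{k-j}\rangle,\qquad b^i_j\leftarrow b^i_j+\langle c_k^i,c^i_{k-j}\rangle. \tag{6}
$$
Neither step uses communication, and different nodes may learn different coefficients. Nevertheless, these steps control the network-wide correlations
$$
a_j(T)=\sum_{k=1}^T\langle c_k,x_{k-j}\rangle\quad(j\ge0),\qquad b_j(T)=\sum_{k=1}^T\langle c_k,c_{k-j}\rangle\quad(j\ge1).
$$

**Proposition 1.** *Let the points $y_k^i\in\mathcal Y^i$ be arbitrary. Let $J\le\sup_kP_k$, and let $k_J$ be the number of indices $k$ with $P_k<J$. For all $T$ and all $\theta=(\alpha,\alpha')\in\mathbb R^{2J}$,*
$$
\sum_{j=1}^J\big(\alpha_ja_j(T)+\alpha'_jb_j(T)\big)-a_0(T)\le nD^2\Big[\big(20+\tfrac12\|\theta\|^2\big)\sqrt{TP_T}+4k_J\|\theta\|_1\Big]. \tag{7}
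$$
*In particular, if $P_k\to\infty$ and $P_k/k\to0$, then for every $j\ge1$,*
$$
\frac{a_j(T)}T\to0,\qquad \frac{b_j(T)}T\to0,\qquad \liminf_{T\to\infty}\frac{a_0(T)}T\ge0. \tag{8}
$$

*Proof:* See Appendix A. ∎

### B. Decentralized correction step

Define
$$
A_0=0,\qquad A_{j+1}=\frac{\big(\sqrt{1+A_j}+\sqrt{1+A_j/\kappa}\,\big)^2}{(1-1/\kappa)^2},\qquad q_K=\Big(1+\frac{A_K}{\kappa}\Big)^{-1/2}. \tag{9}
$$
We use the Information-Theoretic Exact Method (ITEM) of [19]. Started at $x$ on an $m$-strongly convex, $L$-smooth function with minimizer $y^*$, it evaluates $K$ gradients and returns a point $z$ with
$$
\|z-y^*\|\le q_K\|x-y^*\|.
$$
This result is stated in finite dimension. It extends to $\ell^2$ by restricting the function to the span of $x$, $y^*$, and the $K$ gradients.

Every ITEM iterate equals $x$ minus a combination of earlier gradients, with fixed scalar weights. The method thus runs on the network in $K$ rounds. For $K=1$ it is a gradient step of size $2/(L+m)$, and $q_1=(\kappa-1)/(\kappa+1)$.

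Induction in (9) gives $A_K\ge K^2$ and $A_K\ge(1-\kappa^{-1/2})^{-2K}$. Hence
$$
\frac1{1-q_K^2}\le1+\frac\kappa{K^2},\qquad q_K\le\sqrt\kappa\,(1-\kappa^{-1/2})^K. \tag{10}
$$

> **Algorithm 1: UPC at node $i$, sample $k$**
>
> 1. Compute the prediction $x_k^i$ by (5).
> 2. Run $K$ rounds of ITEM on $F(\cdot\,;t_k)$ from $x_k$, obtaining $z_k^i$.
> 3. Output $y_k^i=\Pi^i[z_k^i]$ and set $c_k^i=y_k^i-x_k^i$.
> 4. Update the coefficients by (6).

Each node sends $K$ vectors to each neighbor per sample. Steps 1 and 4 cost $O(pP_k)$ local operations and one projection.

## IV. Convergence Analysis

We use two conditions.

**Assumption 1.** For every $t$, the function $F(\cdot\,;t)$ is $m$-strongly convex and has an $L$-Lipschitz gradient, with $0<m<L$.

**Assumption 2.** For every $t$ and $i$, the $i$-th block of $y^*(t)$ lies in $\mathcal Y^i$.

No regularity in $t$ and no diagonal dominance is required. The curvature may change arbitrarily between samples. The size of the sets $\mathcal Y^i$ does not enter the asymptotic bounds.

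From now on,
$$
q=q_K,\qquad \beta=\frac q{\sqrt{1-q^2}}=\sqrt{\frac\kappa{A_K}}.
$$
Projections are nonexpansive, so UPC satisfies
$$
\|y_k-y_k^*\|\le q\,\|x_k-y_k^*\|. \tag{11}
$$

### A. The tracking limit

For a function $Y(\omega)=\sum_{j\in\mathbb Z}Y_je^{\mathrm ij\omega}$ with real, square-summable coefficients, put $Y_+=(\sum_{j\ge1}Y_j^2)^{1/2}$. Call $Y$ *feasible* if
$$
|Y|^2\le\Phi\ \text{ a.e.},\qquad Y_+\le\beta Y_0. \tag{12}
$$
The ***tracking limit*** is
$$
\mathcal E_q(\Phi)=\beta\,\sup\{Y_0:\ Y\text{ feasible}\}. \tag{13}
$$

To interpret this, suppose that each sample reveals one new direction. Let $Y_j$ be the coordinate of $y_k^*$ along the direction revealed at sample $k+j$. The first constraint in (12) is imposed by the spectrum. The second says that a correction leaves at most a fraction $q$ of the prediction error hidden.

The program (13) reduces to a scalar equation. For $\tau>0$ define
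$$
\rho_\tau(\omega)=\operatorname{arcsinh}\frac{\sqrt{\Phi(\omega)}}{2\tau},\qquad \bar\rho_\tau=\int\rho_\tau .
$$
Call $\Phi$ *concentrated* if
$$
(1+q^2)\Big(\int\sqrt\Phi\Big)^2<(1-q^2)\int\Phi. \tag{14}
$$

**Proposition 2.**

*i) For every $Z\in H^2$ with real coefficients, $Z(0)=1$, and $\beta\|Z-1\|_2<1$,*
$$
\mathcal E_q(\Phi)\le\frac{\beta\int|Z|\sqrt\Phi}{1-\beta\|Z-1\|_2}. \tag{15}
$$

*ii) If $\Phi$ is concentrated, the equation*
$$
\int e^{-2\rho_\tau}-e^{-2\bar\rho_\tau}=4\beta^2\sinh^2\bar\rho_\tau \tag{16}
$$
*has a solution $\tau>0$. For any solution,*
$$
\boxed{\ \mathcal E_q(\Phi)=2\beta\tau\sinh\bar\rho_\tau\ } \tag{17}
$$
*and the supremum in (13) is attained by a function with $Y_+=\beta Y_0$.*

*iii) Otherwise $Y=\sqrt\Phi$ is feasible and optimal, and $(\mathcal E_q(\Phi)/q)^2\ge(1+q^2)^{-1}\int\Phi$.*

*Proof:* See Appendix B. ∎

We will see that $\mathcal E_q(\Phi)/q$ bounds the prediction error of UPC. By iii), a nonzero $\Phi$ is concentrated whenever the square of this bound is at most half of the power $\int\Phi$.

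For $q=0$, every sample is solved exactly. Maximizing $Y_0$ under (12) is then Szegő's problem, whose value is the Kolmogorov–Szegő prediction error $\exp\int\log\sqrt\Phi$ [23].

### B. Tracking convergence

**Theorem 1.** *Let Assumptions 1–2 hold. Run UPC with $K\ge1$ rounds per sample, $P_k\to\infty$, and $P_k/k\to0$. Along any sequence of horizons for which (3) holds,*
$$
\limsup_{T\to\infty}E_T\le\mathcal E_q(\Phi). \tag{18}
$$
*The root-mean-square error of the predictions $x_k$ obeys the same bound with $\mathcal E_q(\Phi)/q$.*

*Proof:* See Appendix C. ∎

The algorithm does not depend on $\Phi$. The next result gives a bound for every horizon and every sequence of costs. In it, $W$ is any linear model of the motion, and may be chosen in hindsight.

**Theorem 2.** *Let Assumptions 1–2 hold. Let $W,V$ be real polynomials with $W(0)=V(0)=1$, $\beta\|WV-1\|_2<1$, and $\deg(WV)\le\sup_kP_k$. For every $T$, UPC satisfies*
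$$
E_T^2\le\Big(\frac{\beta\|V\|_2}{1-\beta\|WV-1\|_2}\Big)^2\,\frac1T\sum_{k=1}^T\|(Wy^*)_k\|^2+C\,nD^2\sqrt{\frac{P_T}T}, \tag{19}
$$
*where $C$ depends only on $W$, $V$, $q$, and the sequence $(P_k)$.*

*Proof:* See Appendix D. ∎

**Remark 1 (Other correctors).** Theorems 1 and 2 use the corrector only through (11). They hold for any corrector that contracts toward $y_k^*$ by a factor $q<1$, and the predictor need not know $q$. For example, a proximal gradient step covers local convex constraints and nonsmooth local terms, with $q=q_1$.

### C. Optimality

**Theorem 3.** *Let $K\ge1$, $0<m<L$, and $p=\infty$. Let $\mu$ be a finite symmetric measure whose density $\Phi$ is not almost everywhere zero. Let each $\mathcal Y^i$ be the ball of radius $D$, where $D^2$ is at least the mass of $\mu$. For every $K$-gradient method, there is a problem (1) that satisfies Assumptions 1–2, has spectrum exactly $\mu$, and has the following property.*

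*i) If $\Phi$ is concentrated, then at every sample $k$,*
$$
\|y_k-y_k^*\|\ge\mathcal E_q(\Phi),\qquad\|x_k-y_k^*\|\ge\mathcal E_q(\Phi)/q .
$$

*ii) Otherwise, $\|x_k-y_k^*\|^2\ge\frac12\int\Phi$ at every sample $k$.*

*Proof:* See Appendix E. ∎

Theorems 1 and 3 together give the main result. For every spectrum whose density is concentrated or zero,
$$
\inf_{K\text{-gradient methods}}\ \ \sup_{\text{problems with spectrum }\mu}\ \ \limsup_{T\to\infty}E_T=\mathcal E_{q_K}(\Phi), \tag{20}
$$
and **the same decentralized algorithm attains the infimum for all these spectra**. Neither knowledge of the spectrum nor a central coordinator improves the guarantee. Communication and conditioning enter (20) only through $q_K$, and the sampling period enters only through $\Phi$.

**Remark 2 (Scope of the lower bound).** As in [11], the infinite-horizon construction is set in $\ell^2$. Its first $T$ samples fit in dimension $p=(2K+4)T$. The bound concerns deterministic methods that use values and gradients of the current sample. The curvature of the hard costs changes at every sample. Methods that use Hessians, revisit old samples, or assume slowly varying curvature are therefore not covered.

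## V. Evaluation on Standard Trajectory Classes

The statements in this section are derived from the theorems. No simulations are reported.

### A. Smooth trajectories

**Corollary 1.** *Under the conditions of Theorem 1, for every $r\ge1$ such that the $r$-th derivative of $y^*(t)$ is bounded by $\sigma_r$,*
$$
\limsup_{T\to\infty}E_T\le q\,\sigma_r\Big(\frac{5rh}{1-q^2}\Big)^r. \tag{21}
$$

*Proof:* Put $\delta=(1-q^2)/(5r)$ and $Z=(1-w)^r/(1-(1-\delta)w)^r$. On the unit circle,
$$
|Z|^2\le(1-\delta/2)^{-2r}\le e^{2(1-q^2)/9}\le1+\tfrac14(1-q^2).
$$
Since $\|Z-1\|_2^2=\|Z\|_2^2-1$, we get $\beta\|Z-1\|_2\le1/2$. By Cauchy–Schwarz and (4),
$$
\int|Z|\sqrt\Phi\le\sigma_rh^r\,\big\|(1-(1-\delta)w)^{-r}\big\|_2\le\sigma_rh^r\delta^{1/2-r}.
$$
Now apply (15) and use $2\beta\sqrt\delta\le q$. The bound holds for every subsequential spectrum, so it holds for the full limit superior. ∎

The smoothness assumptions of [1] bound the second derivative of $y^*$. For bounded trajectories, UPC therefore has error $O(h^2)$ under those assumptions with one round per sample, and no $O(h)$ term.

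The order $r$ is not a parameter of UPC, so (21) can be minimized over $r$. For an analytic trajectory with $\sigma_r\le\sigma\,r!/T_0^r$, take $r=\lfloor\sqrt{(1-q^2)T_0/(5eh)}\rfloor$. The error is then $\exp(-\Omega(h^{-1/2}))$ as $h\to0$.

### B. Exact tracking

**Corollary 2.** *If $\Phi=0$ a.e., then under the conditions of Theorem 1, $E_T\to0$ for every $K\ge1$ and every $\kappa$. Otherwise, in the setting of Theorem 3, every $K$-gradient method has error bounded away from zero on some problem with spectrum $\mu$.*

*Proof:* The first claim follows from $\mathcal E_q(0)=0$.

For the second, choose a symmetric set $S$ on which $\Phi>0$, with normalized measure strictly between $0$ and $(1-q^2)/(1+q^2)$. By Cauchy–Schwarz, $\Phi\mathbf 1_S$ is concentrated. Proposition 2 gives a function $Y$ that is feasible for $\Phi\mathbf 1_S$, hence for $\Phi$, and has $Y_+>0$. Apply Lemma 2 of Appendix E to this $Y$. ∎

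On the benchmark of [1], UPC thus has zero asymptotic error in the sense of (2). This holds with one round per sample, at every $h$, and without knowledge of the period. It is consistent with the internal model principle [7], because the model is learned in (6).

### C. Band-limited trajectories

Let $\Phi=1/\vartheta$ on $|\omega|\le\omega_0h$ and $\Phi=0$ elsewhere, where $\vartheta=\omega_0h/\pi$. This density is concentrated for small $h$.

Put $\gamma=e^{-\bar\rho_\tau}$, which ranges over $(0,1)$ as $\tau$ varies. The left side of (16) lies in $[1-\vartheta-\gamma^2,\,1-\gamma^2]$, and the right side equals $\beta^2(1/\gamma-\gamma)^2$. At $\gamma=q$ the right side is the larger. At any fixed $\gamma\in(q,1)$ the left side is the larger once $\vartheta$ is small. Hence (16) has solutions with $\gamma\to q$ as $h\to0$.

On the band, $\rho_\tau=\vartheta^{-1}\log(1/\gamma)$ and $2\tau\sinh\rho_\tau=\vartheta^{-1/2}$. Substituting in (17) gives
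$$
\mathcal E_q(\Phi)=q^{(1+o(1))\,\pi/(\omega_0h)}\qquad(h\to0).
$$
Such a trajectory can be predicted perfectly from its exact past, yet no finite gradient budget guarantees perfect tracking.

## VI. Conclusions

We determined the exact trade-off among tracking accuracy, sampling, and gradient rounds for time-varying strongly convex costs. A local, model-free predictor attains it. Table I collects the consequences.

**Table I. Asymptotic error of UPC for any fixed $K\ge1$.**

| Trajectory | Error |
|---|---|
| Any bounded trajectory | at most $\mathcal E_{q_K}(\Phi)$; optimal under (14) |
| $r$ bounded derivatives | $O(h^r)$ |
| Analytic | $\exp(-\Omega(h^{-1/2}))$ |
| Flat spectrum of bandwidth $\omega_0$ | at most $q_K^{(1+o(1))\pi/(\omega_0h)}$ |
| Almost periodic | $0$ |

The upper bounds concern the time-averaged error on bounded trajectories, whereas [1] and [5] bound the pointwise limit superior. Occasional large errors are not excluded, and the learning term in (19) decays slowly. Faster learning, and the corresponding limit under slowly varying curvature, are not addressed here.

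## Appendix A: Proof of Proposition 1

Fix a node and drop its index. Let $S_k$ be the vector of all its coefficients after sample $k$, and let $\Delta_k=S_k-S_{k-1}$. Since $\|x_k\|\le D$ and $\|c_k\|\le2D$, we have $\|\Delta_k\|^2\le20P_kD^4$.

Let $\tilde x_k$ be the argument of the projection in (5). Because $y_k\in\mathcal Y$, the projection inequality gives $\langle y_k-x_k,\tilde x_k-x_k\rangle\le0$. Hence
$$
\eta_k\langle S_{k-1},\Delta_k\rangle=\langle c_k,\tilde x_k\rangle\le\langle c_k,x_k\rangle,
$$
and therefore
$$
\eta_k\|S_k\|^2\le\eta_k\|S_{k-1}\|^2+2\langle c_k,x_k\rangle+20D^2\sqrt{P_k/k}.
$$
The sequence $\eta_k$ is nonincreasing and $S_0=0$. Summing over $k$ gives
$$
\eta_T\|S_T\|^2\le2\sum_{k\le T}\langle c_k,x_k\rangle+40D^2\sqrt{TP_T}.
$$
Using $\langle\theta,S_T\rangle\le\|\theta\|^2/(2\eta_T)+\eta_T\|S_T\|^2/2$, we obtain
$$
\langle\theta,S_T\rangle-\sum_{k\le T}\langle c_k,x_k\rangle\le D^2\big(20+\tfrac12\|\theta\|^2\big)\sqrt{TP_T}.
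$$
An entry of $S_T$ with lag at most $J$ omits at most $k_J$ terms of the full correlation sum. Each omitted term has modulus at most $4D^2$. Summing over the nodes, with the same $\theta$ at each, gives (7).

Taking $\theta=0$ gives the last claim in (8). Next, $|a_0(T)|\le2nD^2T$, so (7) gives $\limsup_T\alpha\,a_j(T)/T\le2nD^2$ for every real $\alpha$. This forces $a_j(T)/T\to0$. The same argument applies to $b_j$. ∎

## Appendix B: Proof of Proposition 2

*i)* For feasible $Y$,
$$
\int|Z|\sqrt\Phi\ \ge\ \int Y\overline Z\ =\ Y_0+\sum_{j\ge1}Z_jY_j\ \ge\ Y_0\big(1-\beta\|Z-1\|_2\big).
$$

*ii)* We first show that (16) has a solution. Both sides are continuous in $\tau$. As $\tau\to0$, the right side diverges and the left side is at most one.

For large $\tau$, write the left side as $\int\chi(2\rho_\tau)-\chi(2\bar\rho_\tau)$, where $\chi(v)=e^{-v}-1+v\in[0,v^2/2]$ for $v\ge0$. We have $2\tau\rho_\tau\le\sqrt\Phi$, and $2\tau\rho_\tau\to\sqrt\Phi$ as $\tau\to\infty$. By dominated convergence, the two sides of (16), multiplied by $\tau^2$, tend respectively to
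$$
\tfrac12\Big[\int\Phi-\Big(\int\sqrt\Phi\Big)^2\Big]\qquad\text{and}\qquad\beta^2\Big(\int\sqrt\Phi\Big)^2 .
$$
Since $1+2\beta^2=(1+q^2)/(1-q^2)$, condition (14) says that the first limit is larger. A solution therefore exists.

Fix a solution $\tau$. Let $B$ be the outer function with $|B|=e^{-\rho_\tau}$ on the circle and $B(0)=\gamma:=e^{-\bar\rho_\tau}$ [23]. Its coefficients are real because $\Phi$ is even. The function $1/B$ is also outer, and $e^{\rho_\tau}\le1+\sqrt\Phi/\tau$, so $1/B\in H^2$. Set
$$
Y=\tau\big(1/\overline B-B\big).
$$
Then $|Y|=2\tau\sinh\rho_\tau=\sqrt\Phi$. The function $1/\overline B$ has no positive frequencies, so
$$
Y_0=\tau(1/\gamma-\gamma)=2\tau\sinh\bar\rho_\tau,\qquad Y_j=-\tau B_j\quad(j\ge1).
$$
Thus $Y_+^2=\tau^2(\int e^{-2\rho_\tau}-\gamma^2)$, and (16) states that $Y_+=\beta Y_0$. So $Y$ is feasible.

To prove that $Y$ is optimal, take $Z=B/\gamma$. We have $Y\overline B=\tau(1-|B|^2)\ge0$, and $(Y_j)_{j\ge1}$ is a negative multiple of $(Z_j)_{j\ge1}$. Hence
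$$
0<\int|Z|\sqrt\Phi=\int Y\overline Z=Y_0-\|Z-1\|_2\,Y_+=Y_0\big(1-\beta\|Z-1\|_2\big).
$$
So $Z$ is admissible in (15), and the right side of (15) equals $\beta Y_0$. This proves (17).

*iii)* The function $Y=\sqrt\Phi$ is real and even, so $Y_0^2+2Y_+^2=\int\Phi$. The failure of (14) is then equivalent to $Y_+\le\beta Y_0$. No feasible function has mean larger than $\int\sqrt\Phi$, so $Y$ is optimal. Finally,
$$
\big(\mathcal E_q(\Phi)/q\big)^2=\frac{(\int\sqrt\Phi)^2}{1-q^2}\ge\frac{\int\Phi}{1+q^2}. \qquad ∎
$$

## Appendix C: Proof of Theorem 1

Let $u_k=y_k^*-x_k$, so that (11) reads $\|u_k-c_k\|\le q\|u_k\|$. In any real Hilbert space, $\|u-c\|\le q\|u\|$ implies
$$
\|c\|\ge(1-q)\|u\|,\qquad\langle u,c\rangle\ge\sqrt{1-q^2}\,\|u\|\|c\|. \tag{22}
$$
The second inequality follows from $2\langle u,c\rangle\ge(1-q^2)\|u\|^2+\|c\|^2$.

All signals are bounded. Given any subsequence of the horizons, pass to a further subsequence along which
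$$
\frac1T\sum_{k=1}^T\langle v_{k+l},v'_{k+l'}\rangle
$$
converges for all $v,v'\in\{x,c,y^*\}$ and $l,l'\in\mathbb Z$. The limits form a positive semidefinite kernel that is invariant under a common shift of $l$ and $l'$. They are therefore the inner products of vectors $\mathbf x_l,\mathbf c_l,\mathbf y_l$ in some real Hilbert space.

Put $\mathbf u=\mathbf y_0-\mathbf x_0$. Its norm is the limiting root-mean-square prediction error, and $\|\mathbf u-\mathbf c_0\|\le q\|\mathbf u\|$. By (11), it suffices to prove $q\|\mathbf u\|\le\mathcal E_q(\Phi)$. We may assume $\mathbf u\ne0$, and then $\mathbf c_0\ne0$ by (22).

By (8), the vectors $\mathbf n_l=\mathbf c_l/\|\mathbf c_0\|$ are orthonormal, and
$$
\langle\mathbf x_0,\mathbf n_j\rangle=0\quad(j\ge1),\qquad\langle\mathbf x_0,\mathbf n_0\rangle\ge0 .
$$
Define $Y_j=\langle\mathbf y_0,\mathbf n_j\rangle$ for $j\in\mathbb Z$. We show that $Y$ is feasible.

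By (22),
$$
Y_0\ge\langle\mathbf u,\mathbf n_0\rangle\ge\sqrt{1-q^2}\,\|\mathbf u\|. \tag{23}
$$
For $j\ge1$ we have $Y_j=\langle\mathbf u,\mathbf n_j\rangle$. Bessel's inequality and (23) give
$$
Y_+^2\le\|\mathbf u\|^2-\langle\mathbf u,\mathbf n_0\rangle^2\le q^2\|\mathbf u\|^2\le\beta^2Y_0^2 .
$$

For the spectral constraint, complexify the space and let $G=\sum_kG_ke^{\mathrm ik\omega}$ be a trigonometric polynomial. By (3), the vector $\sum_kG_k\mathbf y_k$ has squared norm $\int_{-\pi}^{\pi}|G|^2d\mu$. Its coordinate along $\mathbf n_l$ is $\sum_kG_kY_{l-k}$, which is the $l$-th Fourier coefficient of $GY$. Bessel's inequality gives
$$
\int|G|^2|Y|^2\le\int_{-\pi}^{\pi}|G|^2\,d\mu .
$$
The functions $|G|^2$ are uniformly dense in the nonnegative continuous functions on the circle. Hence $|Y|^2d\omega/2\pi\le\mu$, and so $|Y|^2\le\Phi$ a.e.

Thus $Y$ is feasible, and (23) gives $q\|\mathbf u\|\le\beta Y_0\le\mathcal E_q(\Phi)$. ∎

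## Appendix D: Proof of Theorem 2

Set $x_k,c_k,y_k^*$, and $u_k=y_k^*-x_k$ to zero outside $1\le k\le T$. Inner products and norms of sequences are sums over $k\in\mathbb Z$, and $Q^*$ is the adjoint of the filter $Q$. Write $a_j,b_j$ for $a_j(T),b_j(T)$, and put
$$
Z=WV,\quad Z'=Z-1,\quad\zeta=\|Z'\|_2,\quad N=\|V\|_2,\quad\delta=\sqrt{1-q^2}-q\zeta>0,
$$
$$
M^2=\sum_{k=1}^T\|(Wy^*)_k\|^2 .
$$
For any real polynomial $Q$,
$$
\|Q^*c\|^2=\|Q\|_2^2\|c\|^2+\Lambda_Q,\qquad\Lambda_Q:=2\sum_{j\ge1}\Big(\sum_lQ_lQ_{l+j}\Big)b_j .
$$

We may assume $u\ne0$. Let $\xi=\|u\|/\|c\|$ and $\lambda=\langle u,c\rangle/\|c\|^2$. By (22), $0\le\lambda\le\xi\le1/(1-q)$. Also $\|u-\lambda c\|\le\|u-c\|\le q\|u\|$. We bound $\langle c,Zu\rangle$ from both sides.

For the lower bound, use (22) and $\|Z'^*c\|\le(\|Z'^*c\|^2+\zeta^2\|c\|^2)/(2\zeta\|c\|)$:
$$
\begin{aligned}
\langle c,Zu\rangle&=\langle c,u\rangle+\lambda\langle c,Z'c\rangle+\langle Z'^*c,\,u-\lambda c\rangle\\
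&\ge\delta\|u\|\|c\|+\lambda\sum_{j\ge1}Z_jb_j-\frac{q\xi}{2\zeta}\Lambda_{Z'} .
\end{aligned}
$$
The last term is omitted if $\zeta=0$.

For the upper bound, note that $V^*c$ vanishes for $k>T$ and $Wy^*$ vanishes for $k\le0$. Hence
$$
\begin{aligned}
\langle c,Zu\rangle&=\langle V^*c,Wy^*\rangle-\langle c,Zx\rangle\\
&\le\frac{\delta\xi}{2N^2}\|V^*c\|^2+\frac{N^2M^2}{2\delta\xi}-a_0-\sum_{j\ge1}Z_ja_j\\
&=\frac\delta2\|u\|\|c\|+\frac{\delta\xi}{2N^2}\Lambda_V+\frac{N^2M^2}{2\delta\xi}-a_0-\sum_{j\ge1}Z_ja_j .
\end{aligned}
$$

Combining the two bounds gives
$$
\frac\delta2\|u\|\|c\|\le\frac{N^2M^2}{2\delta\xi}+\Gamma .
$$
Here $\Gamma$ has the form of the left side of (7), with $J=\deg Z$ and with coefficients bounded in terms of $W,V,q$. Inequality (7) holds for all $\theta$ simultaneously, so $\Gamma\le C'nD^2\sqrt{TP_T}$. Multiplying by $2\xi/\delta$ yields
$$
\|u\|^2\le\frac{N^2M^2}{\delta^2}+C''nD^2\sqrt{TP_T}.
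$$
Finally, $TE_T^2\le q^2\|u\|^2$ and $q/\delta=\beta/(1-\beta\zeta)$. This gives (19). ∎

## Appendix E: Proof of Theorem 3

Rescale the cost so that $L=1$ and $m=1/\kappa$. The first lemma is the construction of Drori and Taylor [20], in the form needed here. We include a direct proof.

**Lemma 1.** *Let $Y_0>0$ and $0\le Y_+\le\beta Y_0$. There are a vector $s\in\mathbb R^{K+1}$, indexed by $0,\dots,K$, and a convex function $\psi$ with $(1-m)$-Lipschitz gradient, such that:*

*(a) $\sum_{j<K}s_j^2=Y_0^2$ and $s_K=Y_+$;*

*(b) $s$ minimizes $\frac m2\|v\|^2+\psi(v)$;*

*(c) if $j\le K-1$ and $v_l=0$ for all $l\ge j$, then $\partial_l\psi(v)=0$ for all $l>j$.*

*Proof:* For $\lambda\in(m,1)$,
$$
\frac{1+\lambda A_j}{(\lambda-m)(1-\lambda)}=\frac1{1-m}\Big[\frac{1+mA_j}{\lambda-m}+\frac{1+A_j}{1-\lambda}\Big].
$$
By Cauchy–Schwarz and (9), the minimum of this expression over $\lambda$ is $A_{j+1}$. Let $\lambda_j$ be the minimizer for $j<K$, and let $\lambda_K=m$.

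Define positive numbers $s_j$, up to a common scale, by requiring equality in
$$
\lambda_{j+1}s_{j+1}^2\le(\lambda_j-m)(1-\lambda_j)s_j^2,\qquad 0\le j<K. \tag{24}
$$
Induction gives $\sum_{l<j}s_l^2=A_j\lambda_js_j^2$. At $j=K$ this reads $s_K^2=\beta^2\sum_{l<K}s_l^2$. Choose the scale so that the last sum equals $Y_0^2$, and then decrease $s_K$ to $Y_+$. This gives (a) and preserves (24).

Let $e_0,\dots,e_K$ be the standard basis, and set
$$
d_j=-(\lambda_j-m)s_je_j+m\sum_{l>j}s_le_l,\qquad\mathcal C_j=\operatorname{conv}\{d_0,\dots,d_j\}.
$$
Note that $d_K=0$. Define
$$
\psi(v)=\max_{d\in\mathcal C_K}\Big\{\langle d,v-s\rangle-\frac{\|d\|^2}{2(1-m)}\Big\}-m\langle s,v\rangle .
$$
This function is convex, and $\nabla\psi(v)=\Pi_{\mathcal C_K}[(1-m)(v-s)]-ms$ is $(1-m)$-Lipschitz. Since $0\in\mathcal C_K$, we have $\nabla\psi(s)=-ms$, which proves (b).

For (c), let $d$ be the projection of $(1-m)(v-s)$ onto $\mathcal C_j$. Every point of $\mathcal C_j$ has $l$-th coordinate $ms_l$ for $l>j$. It thus suffices to show that $d$ is also the projection onto $\mathcal C_K$.

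Put $z=(1-m)(v-s)-d$. We know that $\langle z,d_l-d\rangle\le0$ for $l\le j$. It remains to prove $\langle z,d_l\rangle\le\langle z,d_j\rangle$ for $l>j$.

For $l>j$ we have $z_l=-s_l$. The $j$-th coordinate of $d$ is at least $-(\lambda_j-m)s_j$, so $z_j\le-(1-\lambda_j)s_j$. Consequently, for $l>j$,
$$
\langle z,d_l\rangle=\lambda_ls_l^2-m\sum_{l'\ge l}s_{l'}^2=:w_l,
$$
while by (24),
$$
\langle z,d_j\rangle\ge(\lambda_j-m)(1-\lambda_j)s_j^2-m\sum_{l'>j}s_{l'}^2\ge w_{j+1}.
$$
Again by (24), $w_l-w_{l+1}=(\lambda_l-m)s_l^2-\lambda_{l+1}s_{l+1}^2\ge0$ for $l<K$. This proves (c). ∎

**Lemma 2.** *In the setting of Theorem 3, let $Y$ be feasible with $Y_0>0$. For every $K$-gradient method, there is a problem that satisfies Assumptions 1–2, has spectrum $\mu$, and satisfies, for all $k\ge1$,*
$$
\|y_k-y_k^*\|\ge Y_+,\qquad\|x_k-y_k^*\|^2\ge Y_0^2+Y_+^2 .
$$

*Proof:* Set all edge terms to zero, and let $f^i=\frac m2\|y^i\|^2$ for $i\ne1$. We construct $f^1$, and consider only the first block of each point.

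*The trajectory.* Split the space of node 1 into orthogonal infinite-dimensional subspaces $\mathcal H_0$ and $\mathcal H_1$. The measure $\mu'=\mu-|Y|^2d\omega/2\pi$ is nonnegative and symmetric, so its Fourier coefficients form a real positive semidefinite sequence. We can thus choose in $\mathcal H_0$ orthonormal vectors $\nu_l$, $l\le0$, and vectors $o_k$, $k\ge1$, orthogonal to them, with
$$
\langle o_k,o_{k'}\rangle=\int_{-\pi}^{\pi}e^{\mathrm i(k-k')\omega}\,d\mu' .
$$
Orthonormal vectors $\nu_1,\nu_2,\dots$ in $\mathcal H_1$ will be chosen as the method runs. The trajectory will be
$$
y_k^*=o_k+\sum_{l\in\mathbb Z}Y_{l-k}\nu_l. \tag{25}
$$
Whatever these choices are, $\langle y_k^*,y^*_{k'}\rangle=\int_{-\pi}^{\pi}e^{\mathrm i(k-k')\omega}d\mu$. The spectrum is therefore $\mu$, and $\|y_k^*\|\le D$.

*The answers.* Take $s$ and $\psi$ from Lemma 1. At the start of sample $k$, the vector
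$$
\bar y_k=o_k+\sum_{l<k}Y_{l-k}\nu_l
$$
is already determined.

For $j=0,\dots,K-1$, let $z$ be the $(j+1)$-th query of this sample. Choose a unit vector $e_{k,j}\in\mathcal H_1$ orthogonal to all previously chosen vectors $e_{k',j'}$, and to all predictions, queries, and outputs so far, including $z$. These are finitely many conditions.

Put $v_l=\langle z,e_{k,l}\rangle$ for $l<j$, and $v_l=0$ for $l\ge j$. Return the value and gradient
$$
\frac m2\|z-\bar y_k\|^2+\psi(v),\qquad m(z-\bar y_k)+\sum_{l\le j}\partial_l\psi(v)\,e_{k,l}. \tag{26}
$$
After the $K$ queries, set $\nu_k=Y_0^{-1}\sum_{j<K}s_je_{k,j}$. By (a), this is a unit vector, and it is orthogonal to all earlier $\nu_l$.

*The costs.* The procedure defines every $\nu_l$. Put
$$
e_{k,K}=Y_+^{-1}\sum_{l>k}Y_{l-k}\nu_l,
$$
or $e_{k,K}=\nu_{k+1}$ if $Y_+=0$. The vectors $e_{k,0},\dots,e_{k,K}$ are orthonormal and orthogonal to $\bar y_k$. Moreover, $e_{k,K}$ is orthogonal to every point produced through the end of sample $k$. Define
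$$
f^1(z;t_k)=\frac m2\|z-\bar y_k\|^2+\psi\big(\langle z,e_{k,0}\rangle,\dots,\langle z,e_{k,K}\rangle\big),
$$
and hold it constant between samples.

This function is $m$-strongly convex and $1$-smooth. By (a) and (b), its minimizer is $\bar y_k+\sum_{j\le K}s_je_{k,j}$, which equals (25).

The $(j+1)$-th query of sample $k$ is orthogonal to $e_{k,l}$ for all $l\ge j$. By (c), the answers (26) are thus the true values and gradients of $f^1$. The method is deterministic, so on this fixed problem it produces exactly the points used in the construction.

*The errors.* The output $y_k$ is orthogonal to $e_{k,K}$, so $\|y_k-y_k^*\|\ge s_K=Y_+$. The prediction $x_k$ is orthogonal to $e_{k,0},\dots,e_{k,K}$, so $\|x_k-y_k^*\|^2\ge\|s\|^2=Y_0^2+Y_+^2$. ∎

We now prove Theorem 3. If $\Phi$ is concentrated, apply Lemma 2 to the maximizer from Proposition 2 ii). It satisfies
$$
Y_+=\beta Y_0=\mathcal E_q(\Phi),\qquad Y_0^2+Y_+^2=\big(\mathcal E_q(\Phi)/q\big)^2 .
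$$
Otherwise apply Lemma 2 to $Y=\sqrt\Phi$, for which $Y_0^2+Y_+^2\ge\frac12\int\Phi$. ∎

For the dimension count in Remark 2, consider the first $T$ samples. The $\mathcal H_0$ parts of the minimizers span at most $T$ dimensions. So do their parts along the vectors $\nu_l$ with $l>T$, which can be placed last. The method produces $(K+2)T$ points, and the adversary chooses $KT$ directions. The total is $(2K+4)T$.
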